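\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{thm}[thmi]{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{claim}{Claim}
\newtheorem{ques}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\tr}{\top}

\title{Mismatched measures on the boundary of Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that unique ergodicity and unique ergometricity are independent properties of arational trees in every rank $n\geq 3$. Whenever $p,q\geq1$ and $p+q\leq n$, we construct a free arational $F_n$-tree with exactly $p$ ergodic length measures and exactly $q$ ergodic dual currents.
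\end{abstract}

\maketitle

\section{Introduction}

A transverse measure on a lamination of a surface does two jobs. It puts a metric on the dual $\R$-tree, and it defines a geodesic current supported on the lamination. For the free group $F_n$, these jobs fall to different objects. A tree $T$ in the boundary $\partial\CV_n$ of Outer space has a cone of \emph{length measures}, the invariant ways of measuring its arcs. It also has a cone of \emph{dual currents}, the currents whose intersection number with $T$ vanishes. The tree is \emph{uniquely ergometric} if the first cone is a single ray, and \emph{uniquely ergodic} if the second is.

The trees that play the role of ending laminations are the \emph{arational} ones, on which every proper free factor acts freely and with discrete orbits \cite{Rey}. Their equivalence classes form the Gromov boundary of the free factor graph \cite{BR,Ham}. For an arational tree that comes from a surface, the two cones agree once the boundary curve is discarded. We address the following problem, which is recorded as open by Bestvina--Gupta--Tao \cite{BGT}.

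\begin{ques}\label{q}
Is an arational tree uniquely ergodic if and only if it is uniquely ergometric?
\end{ques}

Both cones are finite dimensional for the trees considered here, by work of Guirardel \cite{Gui} and Coulbois--Hilion \cite{CH}. Namazi--Pettet--Reynolds \cite{NPR} described them through folding and unfolding sequences, and showed that the tree at the end of a typical random walk has both uniqueness properties. Bestvina--Gupta--Tao \cite{BGT} built a non-geometric arational tree in rank $7$ with neither property. It has two ergodic length measures and two ergodic dual currents. More recently, Bestvina--Field--Kwak \cite{BFK} estimated the largest possible dimension of each cone. We know of no earlier free arational tree for which the two dimensions were shown to differ.

\begin{thmi}\label{thm:main}
Let $n\geq3$, and let $p,q\geq1$ satisfy $p+q\leq n$. There is an arational tree $T\in\partial\CV_n$, with free $F_n$-action, that has exactly $p$ ergodic length measures and exactly $q$ ergodic dual currents, up to scale.
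\end{thmi}

Taking $(p,q)=(n-1,1)$ and $(p,q)=(1,n-1)$ shows that both implications in Question \ref{q} fail in every rank $n\geq 3$. As the rank varies, every pair $(p,q)$ occurs.

Masur \cite{Mas} proved that a Teichm\"uller ray with uniquely ergodic vertical foliation converges in the Thurston compactification. The analogous statement for Outer space is false. An \emph{unfolding ray} is the path obtained by interpolating a sequence of folding maps $\cdots\to U_2\to U_1\to U_0$ between marked metric graphs. Its lamination consists of the limits of the images in $U_0$ of the edges of $U_k$.

\begin{cori}\label{cor:ray}
For every $n\geq3$ there is a geodesic unfolding ray in $\CV_n$ that does not converge in $\overline{\CV}_n$, although its lamination is uniquely ergodic and dual to an arational tree.
\end{cori}

The first non-convergent unfolding ray was found in \cite{BGT}. The lamination in that example is not uniquely ergodic.

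Our use of explicit partial quotients is in the spirit of Durham--Wu--Zhu \cite{DWZ}, who work with the slit tori of Veech \cite{Vee} and Chaika--Masur--Wolf \cite{CMW}. They make one sequence of large partial quotients serve two purposes. A summability condition keeps the measures on the two tori apart, while the resulting short curves fill the surface within a bounded number of steps. Ours play similar roles, with rank two free factors in place of tori. The use of large twists to separate the columns of a matrix product goes back to Keane \cite{Kea}; see also \cite{Gab,LLR}. Our division of the generators into two classes resembles Penner's construction \cite{Pen}. The new points are a schedule of twists for which a matrix product and the product of the transposes have different limiting ranks, and a short proof of arationality.

The restriction $n\geq3$ is necessary, since arational trees in rank two come from irrational foliations of the punctured torus. The bound $p+q\leq n$ is sharp for our type of construction (Remark \ref{rem:sharp}). It is not a bound for all arational trees, and we do not determine which larger pairs occur.

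Finally, Theorem \ref{thm:main} rules out any injective rule assigning a dual projective current to each free arational tree. It likewise rules out an injective rule assigning a dual tree to each projective current that is dual to such a tree.

\section{Informal discussion of the slit torus mechanism}

In a slit torus example, a large partial quotient makes the vertical flow follow a closed curve for a long time. One then replaces the slit by a new one, and only a small amount of area passes between the two tori. If these amounts are summable, each torus keeps its own invariant measure.

We split a basis of $F_n$ into two sets $X$ and $Y$. Each pair $x\in X$, $y\in Y$ generates the fundamental group of a punctured torus. On that torus we run two steps of the continued fraction algorithm:
\[
x\mapsto xy^{a},\qquad\text{and then}\qquad y\mapsto yx^{b},\qquad b\gg a\gg1.
\]
Both new generators are spelled almost entirely with the old letter $y$. So the current carried by $y$ survives, and the current carried by $x$ is overwritten. For lengths we must spell the old generators in the new ones. The old $x$ is then much longer than the old $y$, whichever new generator carries the length. So the length measure carried by $x$ survives, and the one carried by $y$ is overwritten.

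We now visit all of the tori $\langle x,y\rangle$ in turn, again and again. One length measure survives for each letter of $X$, and one current for each letter of $Y$. Nothing forces $X$ and $Y$ to have the same size.

It remains to see that the limit is arational. A twist either leaves a cyclic word alone or inserts into it a long power of a letter, which forces the word to have positive length in the limit. When $n\geq3$, no word is left alone by all of the twists. This resembles the filling property of the slit curves in \cite{DWZ}.

\section{Our tree and its short loops}

\subsection{Setup and notation}

Fix $n,p,q$ as in Theorem \ref{thm:main}. Choose a basis $\cA=X\sqcup Y$ of $F=F_n$ with $\#X=p$. Choose $Y_0\subset Y$ with $\#Y_0=q$, and letters $x_0\in X$ and $y_0\in Y_0$. We write $e_c$ for the standard basis of $\R^{\cA}$, and $|\cdot|$ for the $\ell^1$-norm of a vector or the length of a word. The translation length of $g$ in a tree $T$ is $\|g\|_T$.

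A \emph{step} is an ordered pair $(u,v)$ of letters, one from $X$ and one from $Y$. We group steps into two kinds of blocks.
\begin{itemize}
\item For $z\in Y\setminus Y_0$, the \emph{merging block} of $z$ is $(x_0,z),(x_0,y_0),(z,x_0)$.
\item For $x\in X$ and $y\in Y$, the \emph{torus block} of $(x,y)$ is $(x,y),(y,x)$.
\end{itemize}
A \emph{period} lists all merging blocks and then all torus blocks, in some fixed order. Let $m$ be the number of steps in a period. Repeating the period gives a sequence of steps $(u_k,v_k)$, $k\geq1$.

Choose positive integers $a_k$, our partial quotients. Put $A_0=1$ and $A_k=\prod_{j\leq k}(1+a_j)$. Our only assumption is
\begin{equation}\label{eq:growth}
\sum_{k\geq1}\epsilon_k\leq\frac18,\qquad\text{where }\epsilon_k=\frac{A_{k-1}^2}{a_k}.
\end{equation}
For example, $a_k=2^{4^k}$ works. Let $\theta_k$ be the automorphism that sends $u_k$ to $u_kv_k^{a_k}$ and fixes the other letters, and set
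\[
\Phi_k=\theta_1\circ\cdots\circ\theta_k.
\]
The matrix $M_k$ of $\theta_k$ sends $e_{u_k}$ to $e_{u_k}+a_ke_{v_k}$ and fixes the other basis vectors. Each $\Phi_k(c)$ is a positive word, with letter counts $M_1\cdots M_ke_c$.

Call a word \emph{legal} if it or its inverse is spelled in the alphabet $X\cup Y^{-1}$. Legal words are cyclically reduced, and every power of a letter is legal.

\begin{rem}\label{rem:basic}
We will use three elementary facts.
\begin{enumerate}
\item The map $\theta_k^{-1}$ takes legal words to legal words without cancellation, and it multiplies their unsigned letter counts by $M_k$. Indeed, it sends $u_k$ to $u_kv_k^{-a_k}$ and $u_k^{-1}$ to $v_k^{a_k}u_k^{-1}$, and $u_k,v_k$ lie in opposite classes.
\item The words $\Phi_k(c)$ and $\Phi_k^{-1}(c)$ have length at most $A_k$.
\item The product of the $M_k$, or of the $M_k^\tr$, over two consecutive periods has all entries positive. Hence the norms of all columns of $M_1\cdots M_k$ and of $M_1^\tr\cdots M_k^\tr$ tend to infinity.
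\end{enumerate}
\end{rem}

\subsection{The two cones}

Define
\[
\cC=\bigcap_k M_1\cdots M_k\,\R_{\geq0}^{\cA},\qquad
\cL=\bigcap_k M_1^\tr\cdots M_k^\tr\,\R_{\geq0}^{\cA}.
\]
In Section \ref{sec:counts} we identify $\cC$ with the dual currents of our tree and $\cL$ with its length measures. For $\lambda\in\cL$, put $\lambda_k=(M_1^\tr\cdots M_k^\tr)^{-1}\lambda$. Thus
\begin{equation}\label{eq:rec}
\lambda_{k-1}(u_k)=\lambda_k(u_k)+a_k\lambda_k(v_k),\qquad \lambda_{k-1}(c)=\lambda_k(c)\quad(c\neq u_k).
\end{equation}
By Remark \ref{rem:basic}(3), $|\lambda_k|\to0$, and all entries of all $\lambda_k$ are positive if $\lambda\neq0$.

We treat the two cones together. Let $(N_k)$ be either $(M_k)$ or $(M_k^\tr)$. Then $N_k$ sends $e_{s_k}$ to $e_{s_k}+a_ke_{t_k}$ and fixes the other basis vectors, where $(s_k,t_k)$ is $(u_k,v_k)$ in the first case and $(v_k,u_k)$ in the second. Let $\pi_k:\cA\to\cA$ send $s_k$ to $t_k$ and fix the other letters. For $i\leq k$, let $[c]_{i,k}$ be the vector $N_{i+1}\cdots N_ke_c$, rescaled to have norm one.

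\begin{lem}\label{lem:copy}
For $0\leq i\leq j\leq k$ and $c\in\cA$,
\[
\bigl|[c]_{i,k}-[\pi_{j+1}\circ\cdots\circ\pi_k(c)]_{i,j}\bigr|\leq2\sum_{r>j}\epsilon_r\leq\frac14.
\]
\end{lem}

\begin{proof}
Let $r>i$. The columns of $N_{i+1}\cdots N_{r-1}$ have norms between $1$ and $A_{r-1}$. Multiplying on the right by $N_r$ adds $a_r$ times column $t_r$ to column $s_r$, and changes nothing else. So $[s_r]_{i,r}$ is a convex combination of $[s_r]_{i,r-1}$ and $[t_r]_{i,r-1}$, in which the first has weight at most $A_{r-1}/a_r\leq\epsilon_r$. Therefore $|[c]_{i,r}-[\pi_r(c)]_{i,r-1}|\leq2\epsilon_r$ for every $c$. Apply this for $r=k,k-1,\dots,j+1$.
\end{proof}

Composing the maps $\pi_k$ over a single block, in the order used in Lemma \ref{lem:copy}, gives the following. Letters not shown are fixed.
\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
 & N_k=M_k & N_k=M_k^\tr\\ \hline
\text{torus block of }(x,y) & x,y\mapsto y & x,y\mapsto x\\
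\text{merging block of }z & x_0,z\mapsto y_0 & x_0,y_0,z\mapsto x_0
\end{array}
\end{equation}

\begin{prop}\label{prop:cones}
The following hold.
\begin{enumerate}
\item The cone $\cC$ is spanned by $q$ linearly independent vectors.
\item The cone $\cL$ is spanned by $p$ linearly independent unit vectors $\zeta_x$, $x\in X$. For $N_k=M_k^\tr$, both $[x]_{0,k}$ and $[y]_{0,k}$ tend to $\zeta_x$ as $k\to\infty$ through the last steps of the torus blocks of $(x,y)$.
\item If step $k$ belongs to a torus block, then some nonzero $\lambda\in\cL$ satisfies $\lambda_k(v_k)\geq|\lambda_k|/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Pi=\pi_1\circ\cdots\circ\pi_m$. In this composition the torus blocks act first. When $N_k=M_k$, they retract $\cA$ onto $Y$, and the merging blocks then retract $Y$ onto $Y_0$. When $N_k=M_k^\tr$, they retract $\cA$ onto $X$, which the merging blocks fix pointwise. So $\Pi$ is a retraction onto a set $B$, with $B=Y_0$ in the first case and $B=X$ in the second.

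For $b\in B$, Lemma \ref{lem:copy} shows that $[b]_{0,lm}$ is a Cauchy sequence in $l$, whose limit $\zeta_b$ satisfies $|\zeta_b-e_b|\leq1/4$. This bound makes the $\zeta_b$ linearly independent. The lemma also gives $[c]_{0,lm}\to\zeta_{\Pi(c)}$ for every letter $c$. Hence the nested cones $N_1\cdots N_{lm}\R_{\geq0}^{\cA}$ intersect in the cone spanned by the $\zeta_b$. This proves item (1) and the first part of item (2).

For the rest of the proof take $N_k=M_k^\tr$. By \eqref{eq:table}, every block fixes $X$ pointwise, and the torus block of $(x,y)$ sends both $x$ and $y$ to $x$. The second part of item (2) follows from Lemma \ref{lem:copy}, with $j$ the last multiple of $m$ before the block.

For item (3), suppose that step $k$ belongs to the torus block of $(x,y)$, and let $l>k$ be the last step of a later block. Then $\pi_{k+1}\circ\cdots\circ\pi_l(x)=v_k$. Indeed, both sides equal $x$ if $k$ is the second step of its block, and both equal $y$ if it is the first. So $|[x]_{k,l}-e_{v_k}|\leq1/4$. Let $w$ be a subsequential limit of $[x]_{k,l}$ as $l\to\infty$. Then $\lambda=M_1^\tr\cdots M_k^\tr w$ lies in $\cL$ and has $\lambda_k=w$.
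\end{proof}

\begin{rem}\label{rem:sharp}
Let $J$ be the diagonal matrix with entries $1$ on $X$ and $-1$ on $Y$. For any step, $M_kJM_k=J$. If $\lambda\in\cL$, $f\in\cC$ and $f_k=(M_1\cdots M_k)^{-1}f$, it follows that $\lambda^\tr Jf=\lambda_k^\tr Jf_k\to0$. So $\dim\cL+\dim\cC\leq n$ for every schedule of steps that satisfies Remark \ref{rem:basic}(3).
\end{rem}

\subsection{The tree}

Let $\lambda\in\cL$ be nonzero. Let $R_k$ be the Cayley tree of $F$ for the basis $\Phi_k(\cA)$, in which the edges for $\Phi_k(c)$ have label $c$ and length $\lambda_k(c)$. The path from $1$ to $g$ in $R_k$ spells the reduced word $\Phi_k^{-1}(g)$. The quotient $R_k/F$ has volume $|\lambda_k|$.

By \eqref{eq:rec}, the identity of $F$ extends to an equivariant surjection $R_{k-1}\to R_k$ that is isometric on each edge. The metrics of the $R_k$ therefore pull back to a decreasing sequence of $0$-hyperbolic pseudometrics on $R_0$. The metric quotient of their limit is an $\R$-tree $T_\lambda$ with an isometric $F$-action. It comes with compatible equivariant surjections $\phi_k:R_k\to T_\lambda$. Let $o=\phi_0(1)$, and write $d_\lambda(g,h)$ for the distance from $go$ to $ho$. We set $d_0=0$.

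\begin{lem}\label{lem:tree}
The following hold.
\begin{enumerate}
\item Each $\phi_k$ is isometric on paths that spell legal words. The tree $T_\lambda$ is minimal, has dense orbits, and defines a point of $\partial\CV_n$.
\item For $\lambda,\lambda'\in\cL$ and $C\geq0$, we have $d_{\lambda+\lambda'}=d_\lambda+d_{\lambda'}$ and $d_{C\lambda}=Cd_\lambda$.
\item If the cyclically reduced form of $\Phi_k^{-1}(g)$ contains $c^r$ for a letter $c$, then
\[
\|g\|_{T_\lambda}\geq|r|\,\lambda_k(c)-4|\lambda_k|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Legal paths are never folded, by Remark \ref{rem:basic}(1). In particular, $\phi_0$ embeds the axis of every conjugate of a letter. These axes cover $R_0$, so $T_\lambda$ is minimal. Its length function is the limit of those of the $R_k$. Every point lies within $|\lambda_k|$ of the orbit of $o$, so orbits are dense. This proves item (1).

The distance between two vertices of $R_k$ is linear in $\lambda$. Passing to the limit gives item (2).

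For item (3) we use bounded cancellation \cite[Lemma 3.1]{BFH}, \cite[Lemma 3.1]{GJLL}. It says that an equivariant $1$-Lipschitz map from $R_k$ to a free simplicial $F$-tree sends each segment into the $|\lambda_k|$-neighborhood of the segment joining the images of its endpoints. Applying this to $R_k\to R_l$ and letting $l\to\infty$, we get
\[
d(\phi_k\alpha,\phi_k\gamma)\geq d(\phi_k\alpha,\phi_k\beta)+d(\phi_k\beta,\phi_k\gamma)-2|\lambda_k|\qquad\text{for }\beta\in[\alpha,\gamma].
\]
Take $N$ consecutive fundamental domains on the axis of $g$ in $R_k$, each beginning with $c^r$. Cut each one at the end of $c^r$, obtaining $2N$ segments in all. The images of the two outer endpoints are at distance at least $N|r|\lambda_k(c)-4N|\lambda_k|$. Divide by $N$ and let $N\to\infty$.
\end{proof}

Our tree is
\[
T=T_{\lambda^*},\qquad\text{where }\lambda^*=\sum_{x\in X}\zeta_x.
\]
For every $\lambda\in\cL$ there is a constant $C$ with $C\lambda^*-\lambda\in\cL$. By Lemma \ref{lem:tree}(2),
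\begin{equation}\label{eq:dom}
d_\lambda\leq C\,d_{\lambda^*},\qquad\text{and hence}\qquad\|g\|_{T_\lambda}\leq C\|g\|_T\quad\text{for all }g\in F.
\end{equation}
The elements $\Phi_k(c)$ are our short loops. They satisfy $\|\Phi_k(c)\|_T=\lambda_k^*(c)\to0$.

\section{Combinatorics of the short loops}

The goal of this section is the following.

\begin{prop}\label{prop:arational}
Let $H$ be a nontrivial finitely generated subgroup of the kernel of a nonzero homomorphism $\xi:F\to\Z$. Then
\[
\inf_{h\in H\setminus\{1\}}\|h\|_T>0.
\]
Consequently $F$ acts freely on $T$, and $T$ is arational.
\end{prop}

We first describe what a single step does to a cyclic word. Let $(u,v)$ be a step, and let $w$ be a cyclically reduced cyclic word that is not a power of $v$. Write
\[
w=c_1v^{r_1}c_2v^{r_2}\cdots c_sv^{r_s},\qquad c_i\in\cA^{\pm1}\setminus\{v^{\pm1}\},\quad r_i\in\Z,
\]
with indices taken mod $s$. The substitution $u\mapsto uv^{-a}$ keeps the $c_i$ and replaces $r_i$ by
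\begin{equation}\label{eq:twist}
r_i-a\bigl(\mathbf 1[c_i=u]-\mathbf 1[c_{i+1}=u^{-1}]\bigr).
\end{equation}
If $c_{i+1}=c_i^{-1}$, then $r_i$ is nonzero and is left unchanged. So the new word is cyclically reduced as written. We call $w$ \emph{inert} for $(u,v)$ if no exponent changes, that is, if $c_i=u$ exactly when $c_{i+1}=u^{-1}$.

\begin{lem}[The twists fill]\label{lem:fill}
A cyclically reduced cyclic word that is not a power of a letter cannot be inert for every step.
\end{lem}

\begin{proof}
Suppose that $w$ is inert for every step, and let $u$ be a letter such that $u$ or $u^{-1}$ occurs in $w$. Let $v$ be any letter of the opposite class. Inertness for $(u,v)$ shows that $u$ itself occurs, and that each occurrence begins a subword $uv^ru^{-1}$ with $r\neq0$. The letter following an occurrence of $u$ therefore determines $v$. So the opposite class consists of a single letter $v$, and $v^{\pm1}$ occurs in $w$. The same argument applied to $v$ shows that the class of $u$ is also a single letter. This contradicts $n\geq3$.
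\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arational}]
Put $H_k=\Phi_k^{-1}(H)$. Let $L$ be the total length of a finite generating set of $H$.

\begin{claim}\label{cl:homology}
For all large $k$, the group $H_k$ contains no conjugate of a nontrivial power of a letter.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:homology}]
The nonzero homomorphism $\xi_k=\xi\circ\Phi_k$ vanishes on $H_k$. So it suffices to show that $\xi_k(c)\neq0$ for every letter $c$ and all large $k$. The values of $\xi_k$ and $\xi_{k-1}$ on letters differ only at $u_k$, where
\[
\xi_k(u_k)=\xi_{k-1}(u_k)+a_k\xi_{k-1}(v_k).
\]
By \eqref{eq:growth}, for all large $k$ we have $|\xi_{k-1}(u_k)|\leq A_{k-1}\max_c|\xi(c)|<a_k$. From then on, the set of letters with nonzero value never shrinks, and it acquires $u_k$ whenever it contains $v_k$. This set is nonempty, and every step occurs in every period. After two more full periods it is all of $\cA$.
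\end{proof}

\begin{claim}\label{cl:powers}
For all large $k$, if the cyclically reduced form of an element of $H_k$ contains $c^r$ for a letter $c$, then $|r|\leq LA_k$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:powers}]
By Remark \ref{rem:basic}(2), $H_k$ has generators of total length at most $LA_k$. Its folded Stallings graph thus has at most $LA_k$ vertices, and the given cyclic word labels a closed path in this graph. If $|r|>LA_k$, the subpath labeled $c^r$ repeats a vertex. Then $H_k$ contains a conjugate of a nontrivial power of $c$, contrary to Claim \ref{cl:homology}.
\end{proof}

Choose one period, late enough that both claims hold for $H_{k-1}$ and
\[
a_k-LA_{k-1}\geq9
\]
for every step $k$ in it. Let $K$ be the set of indices of the steps in its torus blocks. These indices are consecutive, and they include every possible step. The set $K$ depends only on $H$.

Let $h\in H\setminus\{1\}$, and let $w_k$ be the cyclically reduced cyclic word of $\Phi_k^{-1}(h)$. Thus $w_k$ is obtained by applying $\theta_k^{-1}$ to $w_{k-1}$. Suppose that $w_{k-1}$ were inert for $(u_k,v_k)$ for every $k\in K$. Then all of these words would coincide, and one word would be inert for every step. This contradicts Claim \ref{cl:homology} and Lemma \ref{lem:fill}.

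So for some $k\in K$, an exponent changes in \eqref{eq:twist}. By Claim \ref{cl:powers}, the word $w_k$ contains $v_k^r$ with $|r|\geq a_k-LA_{k-1}\geq9$. Let $\lambda\in\cL$ be the vector given by Proposition \ref{prop:cones}(3) for this $k$. Lemma \ref{lem:tree}(3) gives
\[
\|h\|_{T_\lambda}\geq\tfrac92|\lambda_k|-4|\lambda_k|=\tfrac12|\lambda_k|>0.
\]
By \eqref{eq:dom}, $\|h\|_T$ is at least a positive constant depending only on $k$. Since $K$ is finite, the infimum is positive.

It follows that $H$ acts on $T$ freely and with discrete orbits. Every cyclic subgroup and every proper free factor is killed by some nonzero homomorphism to $\Z$, which gives the last assertion.
\end{proof}

\section{Confirming the two counts}\label{sec:counts}

We now identify the length measures of $T$ with $\cL$ and its dual currents with $\cC$. Descriptions of this kind by inverse limits of cones appear in \cite{NPR,BHL}. We include the proofs for our setting.

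A \emph{length measure} on $T$ assigns a finite non-atomic Borel measure to each arc, compatibly with restriction and with the action of $F$; see \cite{Gui}. The ergodic length measures are those on the extreme rays of the cone of length measures.

\begin{prop}\label{prop:length}
The cone of length measures on $T$ is linearly isomorphic to $\cL$.
\end{prop}

\begin{proof}
Given a length measure $\nu$, let $\lambda_k(c)$ be the $\nu$-measure of the image under $\phi_k$ of an edge of $R_k$ labeled $c$. An edge of $R_{k-1}$ maps to a legal path in $R_k$, and this path embeds in $T$. So the $\lambda_k$ satisfy \eqref{eq:rec}, and $\nu\mapsto\lambda_0$ is a linear map into $\cL$.

This map is injective. Indeed, $\lambda_0$ determines every $\lambda_k$. The image in $T$ of an edge of $R_0$ is subdivided by images of edges of $R_k$, with mesh at most $|\lambda_k^*|\to0$. So $\lambda_0$ determines $\nu$ on that image. Every arc of $T$ is covered by finitely many such images.

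For surjectivity, let $\lambda\in\cL$ and write $C\lambda^*=\lambda+\lambda'$ with $\lambda'\in\cL$. By \eqref{eq:dom}, $d_\lambda$ and $d_{\lambda'}$ extend from the dense orbit $Fo$ to continuous invariant pseudometrics on $T$. Their sum is $C$ times the metric of $T$. The sum is additive along arcs and each summand satisfies the triangle inequality, so each summand is additive along arcs. Hence $\nu([\alpha,\beta])=d_\lambda(\alpha,\beta)$ defines a length measure. It maps to $\lambda$, because $d_\lambda(1,c)=\lambda(c)$ for each letter $c$.
\end{proof}

For currents we use symbolic language. A \emph{lamination} is a nonempty closed set of bi-infinite reduced words that is invariant under the shift and under inversion. A \emph{current} is a finite measure on bi-infinite reduced words with the same two invariances. The \emph{dual lamination} $L(T)$ consists of the bi-infinite words all of whose finite subwords occur in cyclically reduced words of arbitrarily small translation length in $T$ \cite{CHL}. We need two known results.

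\begin{thm}\label{thm:known}
Let $T\in\partial\CV_n$ be arational, with free $F_n$-action.
\begin{enumerate}
\item A current is dual to $T$ if and only if its support lies in $L(T)$ \cite[Theorem 1.1]{KL}.
\item The lamination $L(T)$ contains a unique minimal lamination $L_0$, and $L(T)\setminus L_0$ consists of finitely many shift orbits \cite{Rey,CHR}; see also \cite[Proposition 4.2]{BR}.
\end{enumerate}
\end{thm}

Let $\Lambda\subset\cA^{\Z}$ be the set of bi-infinite words all of whose finite subwords occur in some $\Phi_k(c)$. It is nonempty because $|\Phi_k(c)|\to\infty$.

\begin{prop}\label{prop:currents}
The cone of currents dual to $T$ is linearly isomorphic to the cone of shift-invariant finite measures on $\Lambda$, and both are linearly isomorphic to $\cC$.
\end{prop}

\begin{proof}
The word $\Phi_j(c)$ is a prefix of $\Phi_k(c)$ for $k\geq j$, and $\|\Phi_k(c)\|_T\to0$. So the lamination $\Lambda\sqcup\Lambda^{-1}$ lies in $L(T)$. By Proposition \ref{prop:arational}, Theorem \ref{thm:known} applies, and $\Lambda\sqcup\Lambda^{-1}$ contains $L_0$. No orbit in $L(T)\setminus L_0$ is periodic, since it would give a second minimal lamination. These orbits therefore have measure zero for every current. It follows that the dual currents are exactly the currents supported on $\Lambda\sqcup\Lambda^{-1}$. Restriction identifies them with the invariant measures on $\Lambda$.

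Let $\mu$ be such a measure. Write $\mu[w]$ for the measure of the cylinder set of a word $w$, and $|W|_w$ for the number of occurrences of $w$ in $W$. We show that $\mu\mapsto f=(\mu[c])_{c\in\cA}$ is a bijection onto $\cC$.

Fix $k$. Every word $W$ that occurs in $\Lambda$ is a concatenation of words $\Phi_k(c)$, apart from two end pieces of length at most $A_k$. Choose one such decomposition for each $W$. Count the pieces $\Phi_k(c)$ in the words $W$ of length $N$, weight each word by $\mu[W]/N$, and take a subsequential limit as $N\to\infty$. This gives a vector $f_k\geq0$ with
\begin{equation}\label{eq:freq}
\Bigl|\mu[w]-\sum_{c}f_k(c)\,|\Phi_k(c)|_w\Bigr|\leq(|w|-1)\,|f_k|
\end{equation}
for every word $w$. The error accounts for occurrences that cross the junction between two pieces. For $|w|=1$, \eqref{eq:freq} says that $f=M_1\cdots M_kf_k$. Thus $f\in\cC$, and $f$ determines $f_k$. Since $|f_k|\to0$ by Remark \ref{rem:basic}(3), \eqref{eq:freq} shows that $f$ determines $\mu$.

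Conversely, let $f\in\cC$ and $f_k=(M_1\cdots M_k)^{-1}f\geq0$. Let $\mu_k$ be the invariant measure on $\cA^\Z$ that gives mass $f_k(c)$ to each of the $|\Phi_k(c)|$ shifts of the periodic word with period $\Phi_k(c)$, counted with multiplicity. Its letter frequencies are $f$. If $w$ occurs in no $\Phi_j(c)$, then $\mu_k[w]\leq|w||f_k|\to0$. So any weak limit of the $\mu_k$ is supported on $\Lambda$ and maps to $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The tree $T$ is free and arational by Proposition \ref{prop:arational}. By Propositions \ref{prop:cones}, \ref{prop:length} and \ref{prop:currents}, its cone of length measures has exactly $p$ extreme rays, and its cone of dual currents has exactly $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ray}]
Take $p=n-1$ and $q=1$. Let $U_k$ be the marked rose whose petals represent the $\Phi_k(c)$ and have lengths $\ell_k(c)=|\Phi_k(c)|$. The substitution $\theta_k$ gives a folding map $U_k\to U_{k-1}$. These maps and their compositions are $1$-Lipschitz and preserve the length of every positive loop. So after we interpolate the folds and rescale to volume one, they form a geodesic for the Lipschitz metric, directed toward $U_0$. The lamination of this ray is $\Lambda\sqcup\Lambda^{-1}$. It is dual to $T$, and it is uniquely ergodic by Propositions \ref{prop:cones} and \ref{prop:currents}.

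By Remark \ref{rem:basic}(1), the vector of lengths in $U_k$ of the original letters is
\[
M_1^\tr\cdots M_k^\tr\ell_k=\sum_{c\in\cA}\ell_k(c)\,M_1^\tr\cdots M_k^\tr e_c.
\]
Let $k$ be the last step of a torus block of $(x,y)$. The term with $c=x$ has norm at least $a_k$. Each term with $c\notin\{x,y\}$ has norm at most $A_{k-1}^2=\epsilon_ka_k$. By Proposition \ref{prop:cones}(2), the vector converges projectively to $\zeta_x$ as $k\to\infty$ through such steps.

The axes of all the letters pass through the base vertex of the universal cover of $U_k$. Hence $\|g\|_{U_k}\leq|g|\max_c\|c\|_{U_k}$ for all $g\in F$, and the letters cannot all have length zero in a projective limit of the $U_k$. So the ray has an accumulation point in which the letters have lengths proportional to $\zeta_x$, for each $x\in X$. These $n-1\geq2$ points are distinct.
\end{proof}

\begin{thebibliography}{GJLL98}

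\bibitem[BHL21]{BHL} N. B\'edaride, A. Hilion and M. Lustig, \emph{Tower power for $S$-adics}, Math. Z. 297 (2021).

\bibitem[BFH97]{BFH} M. Bestvina, M. Feighn and M. Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. 7 (1997).

\bibitem[BFK25]{BFK} M. Bestvina, E. Field and S. Kwak, \emph{Nonunique ergodicity on the boundary of Outer space}, preprint, 2025.

\bibitem[BGT24]{BGT} M. Bestvina, R. Gupta and J. Tao, \emph{Limit sets of unfolding paths in Outer space}, J. Inst. Math. Jussieu 23 (2024).

\bibitem[BR15]{BR} M. Bestvina and P. Reynolds, \emph{The boundary of the complex of free factors}, Duke Math. J. 164 (2015).

\bibitem[CMW19]{CMW} J. Chaika, H. Masur and M. Wolf, \emph{Limits in $\mathcal{PMF}$ of Teichm\"uller geodesics}, J. Reine Angew. Math. 747 (2019).

\bibitem[CH16]{CH} T. Coulbois and A. Hilion, \emph{Ergodic currents dual to a real tree}, Ergodic Theory Dynam. Systems 36 (2016).

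\bibitem[CHL08]{CHL} T. Coulbois, A. Hilion and M. Lustig, \emph{$\R$-trees and laminations for free groups II: the dual lamination of an $\R$-tree}, J. Lond. Math. Soc. 78 (2008).

\bibitem[CHR15]{CHR} T. Coulbois, A. Hilion and P. Reynolds, \emph{Indecomposable $F_N$-trees and minimal laminations}, Groups Geom. Dyn. 9 (2015).

\bibitem[DWZ25]{DWZ} M. G. Durham, C. Wu and K. Zhu, \emph{Atypical generic directions in Teichm\"uller space}, preprint, 2025.

\bibitem[Gab09]{Gab} D. Gabai, \emph{Almost filling laminations and the connectivity of ending lamination space}, Geom. Topol. 13 (2009).

\bibitem[GJLL98]{GJLL} D. Gaboriau, A. Jaeger, G. Levitt and M. Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. 93 (1998).

\bibitem[Gui00]{Gui} V. Guirardel, \emph{Dynamics of $\mathrm{Out}(F_n)$ on the boundary of outer space}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

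\bibitem[Ham12]{Ham} U. Hamenst\"adt, \emph{The boundary of the free splitting graph and the free factor graph}, preprint, 2012.

\bibitem[KL10]{KL} I. Kapovich and M. Lustig, \emph{Intersection form, laminations and currents on free groups}, Geom. Funct. Anal. 19 (2010).

\bibitem[Kea77]{Kea} M. Keane, \emph{Non-ergodic interval exchange transformations}, Israel J. Math. 26 (1977).

\bibitem[LLR18]{LLR} C. Leininger, A. Lenzhen and K. Rafi, \emph{Limit sets of Teichm\"uller geodesics with minimal non-uniquely ergodic vertical foliation}, J. Reine Angew. Math. 737 (2018).

\bibitem[Mas82]{Mas} H. Masur, \emph{Two boundaries of Teichm\"uller space}, Duke Math. J. 49 (1982).

\bibitem[NPR14]{NPR} H. Namazi, A. Pettet and P. Reynolds, \emph{Ergodic decompositions for folding and unfolding paths in Outer space}, preprint, 2014.

\bibitem[Pen88]{Pen} R. C. Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. 310 (1988).

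\bibitem[Rey12]{Rey} P. Reynolds, \emph{Reducing systems for very small trees}, preprint, 2012.

\bibitem[Vee69]{Vee} W. A. Veech, \emph{Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod $2$}, Trans. Amer. Math. Soc. 140 (1969).

\end{thebibliography}

\end{document}
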